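# Byott's product formula for nilpotent Hopf–Galois structures by counting transitive actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byott proved that the number of Hopf–Galois structures of a given nilpotent type on a nilpotent Galois extension is the product of the corresponding numbers for the Sylow subgroups. We deduce this from the standard counting formula by two applications of the orbit–stabiliser theorem. The idea is to count transitive homomorphisms instead of regular embeddings. The same argument gives a product formula for every finite separable extension.

## 1. Introduction

All groups are finite. For a group $A$, write $\lambda\colon A\to\operatorname{Sym}(A)$ for the left regular representation. We assume one theorem of Hopf–Galois theory.

**Greither–Pareigis theorem** [GP, Theorem 2.1]. *Let $F/K$ be a finite separable extension with normal closure $E$, and put $\Gamma=\operatorname{Gal}(E/K)$ and $\Sigma=\operatorname{Gal}(E/F)$. The Hopf–Galois structures on $F/K$ correspond bijectively to the regular subgroups of $\operatorname{Sym}(\Gamma/\Sigma)$ normalised by the left translations by $\Gamma$.*

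The *type* of a structure is the isomorphism class of its regular subgroup. So the number $e(\Gamma,G)$ of structures of type $G$ on a Galois extension with group $\Gamma$ is the cardinality of

$$R(\Gamma,G)=\{N\le \operatorname{Sym}(\Gamma) : N \text{ is regular},\ N\cong G,\ \lambda(\Gamma)\text{ normalises } N\}.$$

A nilpotent group $A$ is the direct product of its Sylow subgroups $A_p$, which are characteristic. The subgroup $A_{p'}=\prod_{q\ne p}A_q$ consists of all the elements of order prime to $p$.

**Theorem 1** (Byott [B13, Theorem 1]). *If $\Gamma$ and $G$ are nilpotent groups of order $n$, then*

$$e(\Gamma,G)=\prod_{p\mid n}e(\Gamma_p,G_p).$$

### Previous proofs

Byott [B13, §2] counts regular embeddings of $\Gamma$ in the holomorph $\operatorname{Hol}(G)$. He writes an embedding as a matrix of homomorphisms $\beta_{pq}\colon\Gamma_p\to\operatorname{Hol}(G_q)$ subject to commutation conditions. Using a proposition on the orbits of normal subgroups, he shows that the matrix is regular exactly when its diagonal entries are. He then uses the order of the centraliser of a regular group to show that the other entries are trivial. For abelian groups he gives a second proof, using radical rings [B13, §5].

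The simplest earlier proof known to me comes from Cedó, Smoktunowicz and Vendramin [CSV, Corollary 4.3]. They show that a finite skew brace whose two groups are nilpotent is a direct product of skew braces of prime-power order. On this route, the additive Sylow subgroups are shown to be left ideals, hence multiplicative subgroups, hence normal multiplicative Sylow subgroups, hence ideals. One also proves that a skew brace which is the additive direct sum of ideals is their direct product [CSV, Lemma 4.1, for two summands]. Theorem 1 then follows from the correspondence between skew braces and Hopf–Galois structures; see [SV, Appendix] or [ST, Theorem 3.1].

### What is new

The contribution of this paper is the proof in §3. Let $t(\Gamma,A)$ be the number of homomorphisms $\Gamma\to\operatorname{Hol}(A)$ with transitive image. The proof consists of the two equalities

$$t(\Gamma,G)=\prod_p t(\Gamma,G_p)=\prod_p t(\Gamma_p,G_p).$$

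The earlier proofs decompose the two groups together, and must then show that different primes do not interact. The middle term above lets us decompose them one at a time. It has no counterpart for regular embeddings, since $\Gamma$ and $G_p$ generally have different orders.

The first equality uses no property of $\Gamma$. The second uses no property of $G_p$ except its cardinality. As a result, we need no matrix of homomorphisms, no lemma on normal subgroups or centralisers, no ideals, and no calculation involving both group laws.

Section 2 recalls the standard counting formula, with a proof. The last two sections are supplements and are not needed for Theorem 1. Section 4 gives the underlying bijection, and §5 removes the hypotheses that the extension be nilpotent and normal.

Several ingredients have appeared before. The decomposition of $\operatorname{Hol}(G)$ and a coprimality argument for transitivity occur in [B13]. Transitive homomorphisms to the holomorph of a characteristic quotient occur in [B04, Proposition 3.1]. The stabilisers in Step 2 below are the Hall subgroups used in [B15, §3] to prove a solubility criterion.

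## 2. The standard counting formula

The holomorph $\operatorname{Hol}(A)$ is the normaliser of $\lambda(A)$ in $\operatorname{Sym}(A)$. It consists of the maps $x\mapsto a\,\alpha(x)$ with $a\in A$ and $\alpha\in\operatorname{Aut}(A)$.

Call a homomorphism $\Gamma\to\operatorname{Hol}(A)$ *transitive* if its image is transitive on $A$. We do not require it to be injective. As above, $t(\Gamma,A)$ is the number of transitive homomorphisms.

For any two groups $\Gamma$ and $G$ of the same order,

$$t(\Gamma,G)=|\operatorname{Aut}(G)|\;e(\Gamma,G). \tag{1}$$

This is the translation of Byott and Childs ([B96], [C, §7]), which is also the starting point of [B13].

*Proof of (1).* We count in two ways the bijections $f\colon\Gamma\to G$ such that $f(1)=1$ and $f\lambda(\Gamma)f^{-1}$ normalises $\lambda(G)$.

Setting $\beta(\gamma)=f\lambda(\gamma)f^{-1}$ matches them with the transitive homomorphisms $\beta\colon\Gamma\to\operatorname{Hol}(G)$. We recover $f$ by $f(\gamma)=\beta(\gamma)(1)$; this map is onto by transitivity, and so is bijective.

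Setting $\theta(g)=f^{-1}\lambda(g)f$ matches them with the isomorphisms $\theta$ from $G$ onto members of $R(\Gamma,G)$. We recover $f$ by $f^{-1}(g)=\theta(g)(1)$. There are $|\operatorname{Aut}(G)|$ isomorphisms onto each member. ∎

## 3. Proof of Theorem 1

Since the $G_p$ are characteristic, $\operatorname{Aut}(G)=\prod_p\operatorname{Aut}(G_p)$. Hence $\operatorname{Hol}(G)=\prod_p\operatorname{Hol}(G_p)$, acting coordinatewise on $G$.

**Step 1: $t(\Gamma,G)=\prod_p t(\Gamma,G_p)$.**

A homomorphism $\beta\colon\Gamma\to\operatorname{Hol}(G)$ is the same as a family of homomorphisms $\beta_p\colon\Gamma\to\operatorname{Hol}(G_p)$. If $\beta$ is transitive, so is every $\beta_p$. Conversely, suppose that every $\beta_p$ is transitive. The stabiliser in $\Gamma$ of $1\in G$ lies in the stabiliser of $1\in G_p$, which has index $|G_p|$. So the orbit of $1\in G$ has size divisible by every $|G_p|$, and is therefore all of $G$.

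**Step 2: $t(\Gamma,G_p)=t(\Gamma_p,G_p)$.**

In a transitive action of $\Gamma$ on $G_p$, every point stabiliser has order $n/|G_p|=|\Gamma_{p'}|$. This order is prime to $p$, so the stabiliser lies in $\Gamma_{p'}$, and hence equals it. Thus $\Gamma_{p'}$ fixes every point. The transitive homomorphisms $\Gamma\to\operatorname{Hol}(G_p)$ are therefore the same as those from $\Gamma/\Gamma_{p'}\cong\Gamma_p$.

Combining the two steps with (1) gives

$$e(\Gamma,G)=\frac{t(\Gamma,G)}{|\operatorname{Aut}(G)|}=\prod_p\frac{t(\Gamma_p,G_p)}{|\operatorname{Aut}(G_p)|}=\prod_p e(\Gamma_p,G_p).\qquad∎$$

## 4. The underlying bijection

Byott also shows that every structure counted in Theorem 1 is a product of structures of prime-power degree. This follows from the count.

Given $A_p\in R(\Gamma_p,G_p)$ for each $p$, let $\prod_p A_p$ act coordinatewise on $\Gamma=\prod_p\Gamma_p$. This group is regular, is isomorphic to $G$, and is normalised by $\lambda(\Gamma)=\prod_p\lambda(\Gamma_p)$. It determines each $A_p$. We therefore have an injection

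$$\prod_p R(\Gamma_p,G_p)\longrightarrow R(\Gamma,G), \tag{2}$$

and it is a bijection by Theorem 1.

The stabiliser argument of Step 2 also constructs the inverse of (2) directly. This gives a version of the proof of Theorem 1 that uses neither the holomorph nor formula (1). The action on orbits used here is the usual construction of a quotient structure; compare [KKTU, §2].

Let $N\in R(\Gamma,G)$ and fix $p$. The subgroup $N_{p'}$ acts freely on $\Gamma$, so it has $|\Gamma_p|$ orbits. Both $N$ and $\lambda(\Gamma)$ normalise $N_{p'}$, so both permute these orbits transitively. As in Step 2, the stabiliser in $\Gamma$ of the orbit $O$ containing $1$ is $\Gamma_{p'}$. Since $\gamma O=O$ exactly when $\gamma\in O$, we get $O=\Gamma_{p'}$. The orbits are thus the cosets of $\Gamma_{p'}$, that is, the fibres of the projection $\Gamma\to\Gamma_p$.

Since $N$ permutes these fibres for every $p$, it acts coordinatewise on $\Gamma$. The group $A_p$ that it induces on $\Gamma_p$ is transitive, is normalised by $\lambda(\Gamma_p)$, and is a quotient of $N/N_{p'}\cong G_p$. Transitivity gives $|A_p|\ge|G_p|$, so $A_p\in R(\Gamma_p,G_p)$. Finally $N\le\prod_pA_p$, and both groups have order $n$, so they are equal.

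## 5. Arbitrary separable extensions

Step 1 made no assumption on $\Gamma$, so it proves more. For a finite separable extension $F/K$, let $e(F/K,A)$ be the number of Hopf–Galois structures of type $A$ on $F/K$. For a finite separable extension $L/K$, put

$$s(L/K,A)=\sum_{\substack{K\subseteq F\subseteq L\\ [F:K]=|A|}}e(F/K,A).$$

I do not know of an earlier statement of the following formula.

**Theorem 2.** *Let $L/K$ be a finite separable extension, and let $A=A_1\times\dots\times A_r$, where the factors have pairwise coprime orders. Then*

$$s(L/K,A)=\prod_{i=1}^r s(L/K,A_i).$$

*In particular, if $G$ is nilpotent of order $n=[L:K]$, then*

$$e(L/K,G)=\prod_{p\mid n}\ \sum_{\substack{K\subseteq F\subseteq L\\ [F:K]=|G_p|}}e(F/K,G_p). \tag{3}$$

*Proof.* Let $E$ be the normal closure of $L/K$, and put $\Gamma=\operatorname{Gal}(E/K)$ and $\Delta=\operatorname{Gal}(E/L)$. The fields $F$ in the definition of $s(L/K,A)$ correspond to the subgroups $\Sigma\supseteq\Delta$ of index $|A|$ in $\Gamma$. The group $\Gamma$ acts on $\Gamma/\Sigma$ through the Galois group of the normal closure of $F/K$. So, by the Greither–Pareigis theorem, $e(F/K,A)$ counts the regular subgroups of $\operatorname{Sym}(\Gamma/\Sigma)$ that are isomorphic to $A$ and normalised by the left translations.

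Repeat the double count of §2 with bijections $f\colon\Gamma/\Sigma\to A$ satisfying $f(\Sigma)=1$. We now recover $f$ by $f(\gamma\Sigma)=\beta(\gamma)(1)$, or by $f^{-1}(a)=\theta(a)(\Sigma)$. This shows that $|\operatorname{Aut}(A)|\,e(F/K,A)$ is the number of transitive homomorphisms $\Gamma\to\operatorname{Hol}(A)$ for which the stabiliser of $1$ is $\Sigma$. Summing over $\Sigma$ gives

$$|\operatorname{Aut}(A)|\;s(L/K,A)=\#\{\beta\in\operatorname{Hom}(\Gamma,\operatorname{Hol}(A)) : \beta\text{ is transitive and }\beta(\Delta)\text{ fixes }1\}. \tag{4}$$

The same identity holds for each $A_i$.

By coprimality the $A_i$ are characteristic, so $\operatorname{Aut}(A)=\prod_i\operatorname{Aut}(A_i)$ and $\operatorname{Hol}(A)=\prod_i\operatorname{Hol}(A_i)$. As in Step 1, a homomorphism $\beta=(\beta_i)$ is transitive exactly when every $\beta_i$ is. Also, $\beta(\Delta)$ fixes $1$ exactly when every $\beta_i(\Delta)$ does. The right side of (4) is therefore the product of the corresponding numbers for the $A_i$. Dividing by $|\operatorname{Aut}(A)|$ proves the first assertion.

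When $|G|=[L:K]$ we have $s(L/K,G)=e(L/K,G)$, which gives (3). ∎

A nilpotent Galois extension has exactly one intermediate field of each degree $|G_p|$, and that field has Galois group $\Gamma_p$ over $K$. In this case (3) is Theorem 1.

For a non-nilpotent example, let $L/K$ be Galois with dihedral group of order $42$. It has one, three and seven intermediate fields of degrees $2$, $3$ and $7$ respectively. For each such field, of degree $p$, the translation group has a normal subgroup $C$ of order $p$, which gives a Hopf–Galois structure. This structure is unique: if $C$ normalises a regular subgroup $N$, then $NC$ is a $p$-subgroup of $S_p$, so $N=C$. Formula (3) gives $e(L/K,C_{42})=1\cdot3\cdot7=21$, in agreement with the table in [KKTU, §2].
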